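\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainT}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Homogeneous block shifts of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible homogeneous bi-lateral $n$-shifts are known for $n=1$ and $n=2$. We prove that there are none for $n\geq3$. This follows from a classification that assumes no finiteness at all: we list every irreducible homogeneous operator whose associated representation does not contain the direct integral of the whole Principal series. Apart from the known bi-lateral shifts, the list consists of unilateral block shifts, parametrized by operator weighted shifts satisfying the Kreiss resolvent condition. The hypothesis is sharp, since the excluded direct integral is itself associated with an infinite dimensional family of irreducible homogeneous operators.
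\end{abstract}

\maketitle

\section{Introduction}

We write M\"ob for the group of holomorphic automorphisms of the open unit disc $\mathbb D$. Hilbert spaces are complex and separable.

\begin{defn}
A bounded operator $T$ is \emph{homogeneous} if its spectrum lies in $\overline{\mathbb D}$ and the operators $\phi(T)$, $\phi\in$ M\"ob, are all unitarily equivalent to $T$.
\end{defn}

Bagchi and Misra \cite{BM} showed that an irreducible homogeneous operator is a block shift and carries an associated representation. They also found all the homogeneous scalar shifts. Kor\'anyi and Misra \cite{KM} classified the homogeneous operators in the Cowen--Douglas class, which are unilateral shifts with finite blocks. Kor\'anyi \cite{K} constructed a family $\mathcal C$ of irreducible homogeneous bi-lateral $2$-shifts. Hazra \cite{H} added two families $\mathcal P$ and $\mathcal P_0$, and proved that there are no others. The general classification problem is recorded as open in \cite{PV,BHM}.

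Here we treat blocks of any dimension, finite or infinite. Let $\Pi_\lambda$ be the direct integral, with respect to Lebesgue measure, of the Principal series representations $P_{\lambda,it}$, $t>0$. We determine all irreducible homogeneous operators whose associated representation contains no $\Pi_\lambda$. This covers every unilateral block shift, and every block shift with at least one finite dimensional block. In particular, \emph{no irreducible homogeneous bi-lateral $n$-shift exists for $n\geq 3$}. The cases $n=1,2$ are recovered along the way.

The main step is in Section 3, where we show that in the absence of $\Pi_\lambda$ the operator commutes with the Casimir operator on the Continuous series part. Three kinds of representation remain, and they are treated in Sections 4, 5 and 6. In Section 7 we show that the list becomes incomplete as soon as $\Pi_\lambda$ is allowed. We do not classify the operators whose representation contains $\Pi_\lambda$. The main theorem is assembled in Section 8.

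Several ideas come from earlier work. Prasad and Vemuri \cite{PV} used the infinitesimal form of homogeneity for scalar shifts. The operator $\Omega$ of Section 3 comes from tensoring with the two dimensional representation, as in the translation principle. Our use of its spectrum is modelled on Wermer's theorem \cite{W} on invariant subspaces of unitary operators. The operators of Section 5 are, for finite rank, those of \cite{KM}. The new points there are completeness in arbitrary rank and the criteria for boundedness and irreducibility.

\section{Preliminaries}

Let $G$ be the universal cover of M\"ob. A \emph{representation} is a strongly continuous unitary representation of $G$.

\begin{defn}
A representation $\pi$ on $H$ is \emph{associated} with a homogeneous operator $T$ if $\pi(g)^*T\pi(g)=g(T)$ for all $g\in G$.
\end{defn}

An irreducible homogeneous operator has an associated projective representation of M\"ob \cite[Theorem 2.2]{BM}, and this lifts to a representation of $G$. Since $G$ has no non-trivial characters, the associated representation of $G$ is unique. Hence a unitary equivalence between irreducible homogeneous operators also intertwines their representations.

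Identify the complexified Lie algebra of $G$ with the polynomial vector fields $X(z)$ of degree at most two. Let $L_-,L_0,L_+$ be the operators $-d\pi(X)$ for $X=1,z,z^2$. On smooth vectors $L_0$ is symmetric, $L_+$ is adjoint to $L_-$, and
\[
[L_0,L_\pm]=\pm L_\pm,\qquad [L_-,L_+]=2L_0 .
\]
The Casimir operator
\begin{equation}\label{cas}
C=(L_0-\tfrac12)^2-L_+L_-=(L_0+\tfrac12)^2-L_-L_+
\end{equation}
is essentially self-adjoint \cite{NS}. Its spectral measure $E$ commutes with $\pi$.

If $T$ is irreducible, the centre of $G$ acts by scalars. So there is a unique $\lambda\in(-1,1]$ such that $H$ is the direct sum of the \emph{weight spaces} $H_k=\ker(L_0-k)$, $k\in\frac\lambda2+\mathbb Z$. All our representations have this property. Put
\[
\rho=\tfrac12(1-|\lambda|).
\]
By \cite{P}, the irreducible representations with weights in $\frac\lambda2+\mathbb Z$ are the following.
\begin{itemize}
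\item The \emph{Continuous series} $R_\lambda^\gamma$, $\gamma<\rho^2$. Here $C=\gamma$, and there is an orthonormal basis $e_k$, $k\in\frac\lambda2+\mathbb Z$, with $L_0e_k=ke_k$ and $L_+e_k=((k+\frac12)^2-\gamma)^{1/2}e_{k+1}$. This is the Principal series representation $P_{\lambda,it}$ if $\gamma=-t^2$, and is in the Complementary series if $\gamma>0$.
\item The \emph{holomorphic Discrete series} $D_\eta^+$, with $\eta>0$ and $\eta\in\lambda+2\mathbb Z$. It acts on the space $H^{(\eta)}$ with orthogonal basis $z^m$, $m\geq0$, where $\|z^m\|^2=m!/(\eta)_m$ and $(\eta)_m=\eta(\eta+1)\cdots(\eta+m-1)$. The generators are
\[
L_-=\partial,\qquad L_0=z\partial+\tfrac\eta2,\qquad L_+=z^2\partial+\eta z .
\]
\item The \emph{anti-holomorphic Discrete series} $D^-_\eta=(D_\eta^+)^\#$, with $\eta>0$ and $-\eta\in\lambda+2\mathbb Z$. Here $\pi^\#$ is obtained from $\pi$ by replacing $L_0,L_\pm$ with $-L_0,-L_\mp$.
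\item The trivial representation, if $\lambda=0$.
\end{itemize}
In the last three cases $C=s^2$ with $s\in\pm\rho+\mathbb Z$. If $\pi$ is associated with $T$, then $\pi^\#$ is associated with $T^*$ \cite[Proposition 2.1]{BM}.

Every representation is a direct integral of irreducible ones, and $\Pi_\lambda=\int^\oplus_{(-\infty,0)}R_\lambda^\gamma\,d\gamma$. Therefore $\pi$ does not contain $\Pi_\lambda$ if and only if
\begin{equation}\label{gap}
E(Z)=0\ \text{ for some Borel set $Z\subset(-\infty,0)$ of positive Lebesgue measure.}
\end{equation}

\begin{lem}\label{inf}
$(a)$ If $\pi$ is associated with $T$, then $T$ preserves the smooth vectors, and on them
\begin{equation}\label{rel}
[L_-,T]=I,\qquad [L_0,T]=T,\qquad [L_+,T]=T^2 .
\end{equation}
$(b)$ Suppose $C$ is bounded on each $H_k$, and let $\mathcal D$ be the linear span of the $H_k$. If a bounded operator $T$ preserves $\mathcal D$ and satisfies \eqref{rel} there, then $T$ is homogeneous and $\pi$ is associated with it.
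\end{lem}

\begin{proof}
For (a), differentiate the identity $\pi(g)Tv=g^{-1}(T)\pi(g)v$.

In (b), the vectors of $\mathcal D$ are analytic, so $\mathcal D$ is a core for $d\pi(X)$ for every real $X$ \cite{N}. Since $[T,d\pi(X)]=X(T)$ on this core, the function $T(t)=\pi(\exp tX)^*T\pi(\exp tX)$ satisfies $T'(t)=X(T(t))$ weakly. The right side is bounded, so $T(t)$ is norm continuous and the equation holds in norm. By uniqueness of solutions, $\pi(g)^*T\pi(g)=g(T)$ for $g$ near the identity. The spectrum of $T$ is then a $G$-invariant subset of the Riemann sphere that omits $\infty$, so it lies in $\overline{\mathbb D}$. The identity now extends to all of $G$.
\end{proof}

\begin{defn}
An operator $T$ is a \emph{block shift} if $H$ is an orthogonal sum of non-zero blocks $H(j)$, indexed by an interval of integers, with $TH(j)\subset H(j+1)$. It is \emph{bi-lateral} if the interval is $\mathbb Z$, and \emph{unilateral} if it is a half-line. As in \cite{H}, it is an \emph{$n$-shift} if all but finitely many blocks have dimension $n$.
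\end{defn}

The blocks of an irreducible homogeneous operator are its weight spaces. Indeed, $e^{i\theta L_0}$ and $\bigoplus_j e^{ij\theta}I_{H(j)}$ both conjugate $T$ to $e^{i\theta}T$, so they agree up to a scalar.

We write $W^*(T)$ for the von Neumann algebra generated by $T$.

\begin{lem}\label{fac}
Let $\pi$ be associated with $T$, and suppose that no non-trivial subspace reduces both. Let $\mathcal A=W^*(T)'$.

$(a)$ If $\mathcal A$ has a minimal projection, then $(T,\pi)\cong(T'\otimes I,\pi'\otimes\pi'')$. Here $T'$ is an irreducible homogeneous operator with associated representation $\pi'$, and $\pi''$ is irreducible.

$(b)$ If $W^*(T)$ contains a non-zero projection of finite rank, then $T$ is irreducible.
\end{lem}

\begin{proof}
(a) The central support $p$ of a minimal projection is a minimal central projection of $\mathcal A$. As $\pi(g)$ normalizes $\mathcal A$, the projection $\pi(g)p\pi(g)^*$ is equal or orthogonal to $p$. By continuity it equals $p$, and so $p=I$. Thus $\mathcal A$ is a type I factor and $T=T'\otimes I$ with $T'$ irreducible.

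The irreducible operators $g(T')$ and $T'$ have equivalent multiples, so they are equivalent. Let $\pi'$ be associated with $T'$. Then $\pi(g)(\pi'(g)^*\otimes I)$ lies in $\mathcal A$, so it has the form $I\otimes\pi''(g)$. The representation $\pi''$ is irreducible by hypothesis.

(b) The restriction of $\mathcal A$ to the range of the given projection is finite dimensional, and is isomorphic to a direct summand of $\mathcal A$. So (a) applies. The projection has the form $q\otimes I$, which forces $\pi''$ to be finite dimensional, and hence trivial.
\end{proof}

\section{Representation associated with an irreducible homogeneous operator}

\begin{thm}\label{split}
Suppose $\pi$ is associated with $T$ and does not contain $\Pi_\lambda$. Then $T$ commutes with $E(\Delta)$ for every Borel set $\Delta\subset(-\infty,\rho^2)$.
\end{thm}

The proof needs two lemmas. Fix a weight $k$ and put $\kappa=k+\frac12$. On the smooth vectors of $H_k\oplus H_{k+1}$ define
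\[
J=\begin{pmatrix}\kappa&-L_-\\ L_+&-\kappa\end{pmatrix},\qquad \Omega=C+J .
\]
By \eqref{cas}, $J^2=C$ and $C\leq\kappa^2$ on this space. Let $\mathcal M=\{u\oplus Tu:u\in H_k\}$, and let $\mathcal M^\infty$ be the dense subspace obtained by taking $u$ smooth. For real $z>\kappa^2+|\kappa|$, the operator
\[
R(z)=(C-z-J)\big((C-z)^2-C\big)^{-1}
\]
extends to a bounded operator, because $L_\pm$ are bounded relative to $(1+|C|)^{1/2}$ on each weight space. On smooth vectors, $R(z)(\Omega-z)=I$.

\begin{lem}\label{graph}
We have $\Omega\mathcal M^\infty\subset\mathcal M^\infty$, and $R(z)\mathcal M\subset\mathcal M$ for all large real $z$.
\end{lem}

\begin{proof}
For smooth $u\in H_k$, equations \eqref{cas} and \eqref{rel} give
\begin{align*}
CTu&=\kappa^2Tu-L_+L_-Tu=\kappa^2Tu-L_+u-TL_+L_-u-T^2L_-u\\
&=TCu+(2\kappa-1)Tu-L_+u-T^2L_-u .
\end{align*}
It follows that $\Omega(u\oplus Tu)=Au\oplus TAu$, where $A=C+\kappa-1-TL_-$.

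Since $\|L_-u\|^2=\langle((\kappa-1)^2-C)u,u\rangle$, the operator $(A-C)(C-z)^{-1}$ has norm less than $1$ on $H_k$ for large $z$. Also $C-z$ maps the smooth vectors of $H_k$ onto themselves. Hence $A-z$ has dense range in $H_k$, and $(\Omega-z)\mathcal M^\infty$ is dense in $\mathcal M$. The bounded operator $R(z)$ maps this dense subspace into $\mathcal M$.
\end{proof}

We use two classical theorems of Privalov \cite{Pr}. Let $\widehat m(z)=\int(w-z)^{-1}dm(w)$ be the Cauchy transform of a finite complex measure $m$. First, if $m$ lives on a smooth arc, then at almost every point $\zeta$ of the arc $\widehat m$ has non-tangential limits from both sides, and they differ by $\pm2\pi i\,dm/d\zeta$. Here $dm/d\zeta$ is the density of the absolutely continuous part. Second, a holomorphic function on a Jordan domain with rectifiable boundary vanishes identically if it has non-tangential limit $0$ on a boundary set of positive length.

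\begin{lem}\label{cauchy}
Let $\Gamma=\{-t^2+it:t\in\mathbb R\}$, and let $m$ be a finite complex measure on $\Gamma\cup[-\frac14,c]$, where $c\geq0$. Suppose $\widehat m(z)=0$ for all large real $z$, and $|m|(Z')=0$ for some $Z'\subset\Gamma$ of positive length. Then $m=0$.
\end{lem}

\begin{proof}
The complement of $\Gamma\cup[-\frac14,c]$ has two components, one on each side of the parabola. By analytic continuation, $\widehat m=0$ on the outer one. The density of $m$ vanishes almost everywhere on $Z'$. By the first theorem, applied to small arcs of $\Gamma$, the limits of $\widehat m$ from the inner component vanish almost everywhere on $Z'$. By the second theorem, $\widehat m=0$ on the inner component too. So $\widehat m=0$ almost everywhere in the plane, and $m=-\pi^{-1}\bar\partial\widehat m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Take $x\in\mathcal M^\infty$ and $y\in(H_k\oplus H_{k+1})\ominus\mathcal M$. Put
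\[
\mu(\Delta)=\langle E(\Delta)x,y\rangle,\qquad \nu(\Delta)=\langle E(\Delta)Jx,y\rangle .
\]
These measures live on $(-\infty,\kappa^2]$. They have moments of all orders, since $x$ and $Jx$ are smooth. It suffices to show that $\mu=0$ on $(-\infty,\rho^2)$. For then $E(\Delta)\mathcal M\subset\mathcal M$, which says that $TE(\Delta)=E(\Delta)T$ on $H_k$.

Fix a Borel choice of $\sqrt\gamma$. Let $m$ be the sum of the images of the two finite measures
\[
dm_\pm(\gamma)=\tfrac12(1\pm\sqrt\gamma)\big(d\nu(\gamma)\pm\sqrt\gamma\,d\mu(\gamma)\big)
\]
under the respective maps $\gamma\mapsto\gamma\pm\sqrt\gamma$. It lives on $\Gamma\cup[-\frac14,\kappa^2+|\kappa|]$. By Lemma \ref{graph} and partial fractions, for large real $z$,
\[
0=\langle R(z)\Omega x,y\rangle=\int\frac{\gamma(\gamma-z-1)\,d\mu(\gamma)-z\,d\nu(\gamma)}{(\gamma-z)^2-\gamma}=\widehat m(z).
\]
With $Z$ as in \eqref{gap}, the measure $|m|$ vanishes on $\{\gamma+\sqrt\gamma:\gamma\in Z\}$, which has positive length in $\Gamma$. Lemma \ref{cauchy} gives $m=0$.

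The measure $E$ is carried by the squares of the points of
\[
\Lambda=i\mathbb R\cup(-\rho,\rho)\cup(\pm\rho+\mathbb Z).
\]
The map $s\mapsto s^2+s$ identifies $s$ only with $-1-s$. If $s\neq0$ and $s^2<\rho^2$, then $-1-s\notin\Lambda$, because $\rho\leq\frac12$. So no cancellation occurs at these points, and $m_+$ and $m_-$ both vanish on $(-\infty,\rho^2)\setminus\{0\}$. Hence $\mu$ and $\nu$ vanish there.

It remains to consider $\gamma=0$ when $\rho>0$. In that case $\mu$ and $\nu$ now live on a finite set that does not contain $1$. Therefore
\[
\langle R(z)x,y\rangle=\int\frac{(\gamma-z)\,d\mu(\gamma)-d\nu(\gamma)}{(\gamma-z)^2-\gamma}
\]
is a rational function whose principal part at $0$ is $-\mu(\{0\})z^{-1}-\nu(\{0\})z^{-2}$. It vanishes for large $z$ by Lemma \ref{graph}, so $\mu(\{0\})=0$.
\end{proof}

\begin{cor}\label{cases}
Let $T$ be irreducible and homogeneous, and suppose its associated representation $\pi$ does not contain $\Pi_\lambda$. Then $\pi$ is either a multiple of a single Continuous series representation, or a direct sum of Discrete series representations.
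\end{cor}

\begin{proof}
By Theorem \ref{split}, $E(\Delta)$ is $0$ or $I$ for each Borel set $\Delta\subset(-\infty,\rho^2)$. So either $C$ is a scalar $\gamma<\rho^2$, or $E((-\infty,\rho^2))=0$. The trivial representation cannot occur. Indeed, if $v$ is fixed by $\pi$, then $v=L_-Tv$ by \eqref{rel}, and so $\|v\|^2=\langle Tv,L_+v\rangle=0$.
\end{proof}

\section{The associated representation is a multiple of a Continuous series representation}

Let $\pi=R^\gamma_\lambda\otimes I_V$, where $V$ is any Hilbert space. For a bounded operator $S$ on $V$ with $S^2=\gamma I$, define
\begin{equation}\label{TS}
T_\lambda(S)(e_k\otimes v)=e_{k+1}\otimes\frac{(k+\frac12)v-Sv}{\sqrt{(k+\frac12)^2-\gamma}},\qquad k\in\tfrac\lambda2+\mathbb Z .
\end{equation}

\begin{prop}\label{cont}
The homogeneous operators with associated representation $\pi$ are exactly the operators $T_\lambda(S)$.
\end{prop}

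\begin{proof}
We use Lemma \ref{inf}. The relation $[L_0,T]=T$ says that $T(e_k\otimes v)=e_{k+1}\otimes T_kv$ for some operators $T_k$. Put $\kappa=k+\frac12$ and $a_k=\sqrt{\kappa^2-\gamma}$. The relation $[L_-,T]=I$ reads $a_kT_k-a_{k-1}T_{k-1}=I$. Thus $a_kT_k=\kappa-S$ with $S$ independent of $k$, and any such weights are uniformly bounded.

The last relation reads $a_{k+1}T_k-a_kT_{k+1}=T_{k+1}T_k$. Multiplied by $a_ka_{k+1}$, it becomes
\[
\big((\kappa+1)^2-\gamma\big)(\kappa-S)-(\kappa^2-\gamma)(\kappa+1-S)=(\kappa+1-S)(\kappa-S).
\]
This simplifies to $S^2=\gamma I$.
\end{proof}

\begin{thm}\label{contclass}
The operator $T_\lambda(S)$ is irreducible if and only if $S$ is unitarily equivalent to one of the following:
\begin{enumerate}
\item a real scalar $s$ on $\mathbb C$, with $0<|s|<\rho$;
\item the matrix $\left(\begin{smallmatrix}s&\beta\\0&-s\end{smallmatrix}\right)$, with $\beta>0$, $s\in[0,\infty)\cup i(0,\infty)$ and $s^2<\rho^2$.
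\end{enumerate}
Different parameters $(\lambda,s)$ or $(\lambda,s,\beta)$ give inequivalent operators.
\end{thm}

\begin{proof}
The operators commuting with $\pi$ are the $I\otimes A$. Such an operator commutes with $T_\lambda(S)$ exactly when $A$ commutes with $S$. So $S$ must be irreducible.

Let $s\in[0,\infty)\cup i(0,\infty)$ be the square root of $\gamma$. Since $(S-s)(S+s)=0$, we have $S=\left(\begin{smallmatrix}s&Q\\0&-s\end{smallmatrix}\right)$ with respect to $\ker(S-s)$ and its orthogonal complement. If $Q=0$, irreducibility gives $\dim V=1$. Suppose $Q\ne0$. Then $\ker Q$ and $\ker Q^*$ reduce $S$, so they are zero. By the polar decomposition we may identify the two summands and take $Q$ positive. Every projection commuting with $Q$ then yields a reducing subspace of $S$. So $Q$ is a number $\beta>0$, and $\dim V=2$.

If $S$ is a scalar in $i\mathbb R$, then $T=T_\lambda(S)$ is unitary and hence reducible. In the cases (1) and (2), $S$ is irreducible and $T^*T-I$ is compact and non-zero. So $T$ is irreducible by Lemma \ref{fac}(b).

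Finally, a unitary equivalence intertwines the representations. So it preserves $\lambda$, $\gamma$ and the unitary class of $S$. This class determines $s$ in case (1). In case (2) it determines $\operatorname{tr}S^*S=2|s|^2+\beta^2$, and hence $\beta$.
\end{proof}

\begin{rem}
Case (1) gives the Complementary series scalar shifts of \cite{BM}. In case (2), the values $s>0$, $s\in i(0,\infty)$ and $s=0$ give the families $\mathcal C$, $\mathcal P$ and $\mathcal P_0$ of \cite{K,H}, after the weights are multiplied by unimodular scalars. Their parameter $\alpha$ equals $\beta/(2|s|)$ in the first two families and $2\beta$ in the third.
\end{rem}

\section{The associated representation is a direct sum of holomorphic Discrete series representations}

Such a representation has the form
\[
\pi=\bigoplus_{j\geq0}D^+_{\eta_j}\otimes I_{V_j},\qquad \eta_j=\eta+2j,
\]
where $\eta>0$, $V_0\neq0$, and the $V_j$ are otherwise arbitrary Hilbert spaces. The span $\mathcal D$ of the weight spaces is the algebraic direct sum of the spaces $\mathbb C[z]\otimes V_j$. We identify $V_j$ with $1\otimes V_j$.

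\begin{defn}
A \emph{graded shift} $W$ on $V=\bigoplus V_j$ is a sequence of bounded maps $W:V_j\to V_{j+1}$. It is a \emph{Kreiss shift} if it defines a bounded operator on $V$ with spectral radius at most $1$, and
\[
\sup_{0<r<1}(1-r)\|(I-rW)^{-1}\|<\infty .
\]
It is \emph{indecomposable} if no non-trivial subspace reduces $W$ and all the projections onto the $V_j$. Two graded shifts are \emph{equivalent} if a unitary that preserves the grading intertwines them.
\end{defn}

Since $W\cong e^{i\theta}W$, this is the usual Kreiss resolvent condition. It holds if $W$ is power bounded, and in particular if only finitely many $V_j$ are non-zero.

For a graded shift $W$, a polynomial $f$ and $v\in V_j$, set
\begin{equation}\label{TW}
T(\eta,W)(f\otimes v)=zf\otimes v-\sum_{i\geq1}\frac{\eta_j+2i-1}{\sqrt{(\eta_j)_{2i}}}\;f^{(i-1)}\otimes W^iv .
\end{equation}

\begin{prop}\label{hol}
The linear maps of $\mathcal D$ that are bounded on each weight space and satisfy \eqref{rel} are exactly the maps $T=T(\eta,W)$. The shift $W$ is recovered from
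\begin{equation}\label{Wrec}
\sqrt{\eta_j(\eta_j+1)}\,Wv=(L_+-\eta_jT)v,\qquad v\in V_j .
\end{equation}
\end{prop}

\begin{proof}
The relations \eqref{rel} for $T(\eta,W)$ are checked in Appendix A(I). Conversely, let $T$ satisfy \eqref{rel}. The right side of \eqref{Wrec} has weight $\eta_j/2+1$ and is annihilated by $L_-$, so it lies in $V_{j+1}$. Thus \eqref{Wrec} defines a graded shift $W$, and $T$ agrees with $\widetilde T=T(\eta,W)$ on every $V_j$.

Suppose that $T=\widetilde T$ on $H_k$. For $u\in H_k$, the last relation in \eqref{rel} gives
\[
T(L_++\widetilde T)u=L_+\widetilde Tu=\widetilde T(L_++\widetilde T)u .
\]
For $v\in V_j$, the vector $(L_++\widetilde T)(z^m\otimes v)$ equals $(m+\eta_j+1)z^{m+1}\otimes v$ plus terms with larger $j$. Hence $(L_++\widetilde T)H_k$ and $H_{k+1}\cap\ker L_-$ together span $H_{k+1}$. So $T=\widetilde T$ on $H_{k+1}$, and induction from $H_{\eta/2}=V_0$ completes the proof.
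\end{proof}

\subsection{Boundedness}
For a finite interval $I$ of non-negative integers, let $\Sigma_I$ be the strictly lower triangular block matrix $[W^{\ell-j}]_{j<\ell}$ on $\bigoplus_{j\in I}V_j$. Two elementary facts are proved in Appendix A(III).

\begin{lem}\label{kreiss}
$(a)$ If $0\leq x_r\leq1$ for all $r$, then the matrix with entries $\big(\prod_{j<r<\ell}x_r\big)W^{\ell-j}$, for $j<\ell$ in $I$, has norm at most $\|\Sigma_I\|$.

$(b)$ $W$ is a Kreiss shift if and only if $\sup_I\|\Sigma_I\|/|I|<\infty$.
\end{lem}

\begin{thm}\label{bdd}
The map $T(\eta,W)$ is bounded if and only if $W$ is a Kreiss shift. Consequently, the homogeneous operators with associated representation $\pi$ are exactly the $T(\eta,W)$ with $W$ a Kreiss shift on $V$.
\end{thm}

\begin{proof}
The second statement follows from the first, by Lemma \ref{inf} and Proposition \ref{hol}.

The first term of \eqref{TW} has norm at most $\max(1,\eta^{-1/2})$. Consider the sum in \eqref{TW} as a map from the weight $\frac\eta2+N-1$ to the weight $\frac\eta2+N$, where $N\geq1$. Use normalized monomials to identify these weight spaces with $\bigoplus_{j<N}V_j$ and $\bigoplus_{\ell\leq N}V_\ell$. By Appendix A(II), the $(\ell,j)$ entry of this map, for $0\leq j<\ell\leq N$, is
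\begin{equation}\label{entry}
\frac{\eta+2\ell-1}{\sqrt{(\eta+N+j-1)(\eta+N+j)}}\Big(\prod_{j<r<\ell}x_r\Big)W^{\ell-j},\qquad x_r=\sqrt{\frac{N-r}{N+r+\eta}} .
\end{equation}
In the first fraction, the numerator is comparable to $\ell$ and the denominator to $N$, with constants depending only on $\eta$. So $T(\eta,W)$ is bounded if and only if the matrices
\[
A_N=\Big[\frac\ell N\Big(\prod_{j<r<\ell}x_r\Big)W^{\ell-j}\Big]_{0\leq j<\ell\leq N}
\]
are uniformly bounded. We shall use the estimates
\begin{equation}\label{xr}
x_r\leq e^{-r/N}\quad(1\leq r<N),\qquad x_r\geq e^{-(2+\eta)r/N}\quad(1\leq r\leq N/2).
\end{equation}

Suppose that $\|\Sigma_I\|\leq c|I|$ for all $I$. Divide $\{0,\dots,N\}$ into the intervals $I_a=\{j:aN\leq j^2<(a+1)N\}$, $a\geq0$. Let $a\geq b$, with $I_a$ and $I_b$ non-empty, and let $I$ be the smallest interval containing both. Then $|I|\leq(a-b+1)\sqrt{N/(a+1)}+1$, so
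\[
\frac\ell N\,|I|\leq a-b+2\qquad(\ell\in I_a).
\]
If $a>b$, put $p=\max I_b$ and $q=\min I_a$. All entries of the $(I_a,I_b)$ block of $A_N$ contain the factor $\prod_{p<r<q}x_r$. By \eqref{xr}, this factor is at most $e^{-(a-b-3)/2}$, because
\[
\sum_{p<r<q}r\geq\frac{q^2-p^2}2-N\geq\frac{(a-b-3)N}2 .
\]
Take this factor out and apply Lemma \ref{kreiss}(a). For every $a\geq b$, the block has norm at most $c\,(a-b+2)e^{-(a-b-3)/2}$. Summing over the block diagonals bounds $\|A_N\|$ independently of $N$.

Conversely, suppose that $\|A_N\|\leq c$ for all $N$. Let $I=\{p,\dots,q\}$ with $p<q$, and choose $N=2q|I|$. By \eqref{xr}, the numbers $g_j=\prod_{p<r\leq j}x_r$, $j\in I$, lie between $e^{-(2+\eta)/2}$ and $1$. For $j<\ell$ in $I$, the $(\ell,j)$ entry of $A_N$ is
\[
\frac{\ell\,g_{\ell-1}}N\,W^{\ell-j}\,g_j^{-1}.
\]
Hence the rows of $\Sigma_I$ with $\ell\geq q/2$ form a matrix of norm at most $c'|I|$, where $c'=4ce^{(2+\eta)/2}$. The remaining rows form $\Sigma_{I'}$, where $I'=\{j\in I:j<q/2\}$ and $|I'|\leq|I|/2$. Induction on $|I|$ gives $\|\Sigma_I\|\leq2c'|I|$. Lemma \ref{kreiss}(b) now finishes the proof.
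\end{proof}

\subsection{Irreducibility}
When infinitely many $V_j$ are non-zero, there is a source of reducibility that $\pi$ does not detect. If $\pi'$ is associated with $T(\eta',W')$ and $\delta>0$, then $\pi'\otimes D^+_\delta$ is associated with $T(\eta',W')\otimes I$. By Theorem \ref{bdd}, this pair is given by some $(\eta,W)$, with $\eta=\eta'+\delta$. We call the data $(\eta,W)$ that arise in this way \emph{inflated}.

\begin{thm}\label{holirr}
Let $W$ be a Kreiss shift. The operator $T=T(\eta,W)$ is irreducible if and only if $W$ is indecomposable and $(\eta,W)$ is not inflated. Two such irreducible operators are unitarily equivalent if and only if they have the same $\eta$ and equivalent shifts $W$.
\end{thm}

\begin{proof}
The operators commuting with $\pi$ have the form $\bigoplus I\otimes A_j$. By \eqref{TW} and \eqref{Wrec}, such an operator commutes with $T$ exactly when $\bigoplus A_j$ commutes with $W$. The same holds for intertwiners between two of our pairs. This proves the last statement. It also shows that $W$ is indecomposable exactly when no non-trivial subspace reduces both $T$ and $\pi$. The two conditions are therefore necessary.

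Assume that $W$ is indecomposable. Let $\mathcal B$ be the unital $*$-algebra generated by $T$, and let $\mathcal A=\mathcal B'$. Let $p\in\mathcal A$ be the projection onto the closure of $\mathcal BV_0$. We claim that $p$ is minimal in $\mathcal A$.

Conjugation by $e^{i\theta L_0}$ preserves $p\mathcal Ap$. So the Fourier components of an element of $p\mathcal Ap$ belong to $p\mathcal Ap$. A component that lowers weights annihilates $V_0$, hence $\mathcal BV_0$, and so is zero. Taking adjoints, we see that every element of $p\mathcal Ap$ preserves the weight spaces.

Let $q\leq p$ be a projection in $\mathcal A$. Then $V_0=V'\oplus V''$, where $V'=qV_0$ and $V''=(p-q)V_0$, and $\mathcal BV'\perp V''$. Let $\mathcal U$ be the algebra of operators on $\mathcal D$ generated by $\mathcal B$, $L_0$ and $L_\pm$. By \eqref{rel} and its adjoint, $\mathcal U$ is spanned by the products $L_+^aBL_0^bL_-^c$ with $B\in\mathcal B$. Since $L_-V_0=0$ and $L_+\mathcal D\perp V_0$, we get $\mathcal UV'\perp V''$.

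The closure of $\mathcal UV'$ reduces $T$. It also reduces $\pi$, because $\mathcal D$ consists of analytic vectors. So $V'=0$ or $V''=0$, which means that $q=0$ or $q=p$. This proves the claim.

By Lemma \ref{fac}(a), $(T,\pi)\cong(T'\otimes I,\pi'\otimes\pi'')$ with $T'$ and $\pi''$ irreducible. The weights of $\pi'$ and $\pi''$ are bounded below. Hence $T'$ is some $T(\eta',W')$, by Corollary \ref{cases} and Theorem \ref{bdd}, and $\pi''$ is trivial or equal to some $D^+_\delta$. In the first case $T$ is irreducible. In the second case $(\eta,W)$ is inflated.
\end{proof}

\begin{rem}
Since $D^+_{\eta'}\otimes D^+_\delta\cong\bigoplus_{j\geq0}D^+_{\eta'+\delta+2j}$, inflated data satisfy $\dim V_j=\sum_{i\leq j}\dim V'_i$. So there is no inflation if some $V_j$ is zero, which includes the finite rank case of \cite{KM}. If $\dim V_j=1$ for all $j$, the inflated shifts for a given $\eta$ form a one-parameter family. Every other sequence of weights in $(0,1]$ gives an irreducible homogeneous operator with blocks of dimensions $1,2,3,\dots$.
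\end{rem}

\section{The associated representation has both holomorphic and anti-holomorphic Discrete series summands}

For $x>0$, let $B_x$ be the scalar bi-lateral shift with weights $\dots,1,1,x,1,1,\dots$. For $x\neq1$ these operators are irreducible, homogeneous and mutually inequivalent, with associated representation $D_1^-\oplus D_1^+$ \cite{BM}.

\begin{thm}\label{mixed}
Suppose that the representation associated with an irreducible homogeneous operator $T$ is a direct sum of Discrete series representations, and that both kinds occur. Then $T\cong B_x$ for some $x\neq1$.
\end{thm}

\begin{proof}
The holomorphic part is $H^+=\bigoplus_{k>0}H_k$, the anti-holomorphic part is $H^-=\bigoplus_{k<0}H_k$, and the weight $0$ does not occur. Let $k\in[-1,0)$ be the largest negative element of $\frac\lambda2+\mathbb Z$. On $H^-\oplus H^+$ we have
\[
T=\begin{pmatrix}T^-&0\\X&T^+\end{pmatrix},
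\]
where $X$ maps $H_k$ into $H_{k+1}$ and vanishes on the other weight spaces. Irreducibility forces $X\neq0$, so $k>-1$.

For $u\in H_k$ we have $L_+u=0$ and $L_-Xu=0$. The last relation in \eqref{rel} gives
\begin{equation}\label{X}
L_+Xu=TXu .
\end{equation}
Applying $L_-$, we obtain $2(k+1)Xu=Xu$. Hence $k=-\frac12$.

By Theorem \ref{bdd}, $T^+=T(1,W)$ with $V_0=H_{1/2}$. By \eqref{X} and \eqref{Wrec}, $W$ vanishes on the range of $X$. So for any closed subspace $F^+\subset\overline{\operatorname{ran}X}$, the $\pi$-invariant subspace $H^{(1)}\otimes F^+$ reduces $T^+$, and $T^+$ acts there as the unweighted shift. Applying this to $T^*$ and $\pi^\#$ gives the corresponding statement for $(T^-)^*$ and closed subspaces $F^-\subset\overline{\operatorname{ran}X^*}$.

Take any non-zero $F^-$ that reduces $X^*X$, and put $F^+=\overline{XF^-}$. The sum of the $\pi$-invariant subspaces generated by $F^-$ and $F^+$ reduces $T$, so it is all of $H$. As this holds for every such $F^-$, the spectral theorem gives $\dim F^-=\dim F^+=1$. Thus $T\cong B_x$ with $x=\|X\|$. Finally $x\neq1$, since $B_1$ is unitary.
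\end{proof}

\section{The associated representation is $\Pi_\lambda$}

Fix $\lambda\in(-1,1]$. Let $G$ act on $L^2(\mathbb D,(1-|z|^2)^{\lambda-2}dA)$ by
\[
\pi(g^{-1})h=(g')^{\lambda/2}\,h\circ g .
\]
This representation is induced from the character of weight $\lambda/2$ of the rotation subgroup. By the Plancherel theorem for $G$ \cite{P}, it is the direct sum of $\Pi_\lambda$ and of those Discrete series $D_\eta^\pm$ with $\eta>1$ that contain the weight $\lambda/2$. There are none of the latter, since $|\lambda|\leq1$. Thus $\pi\cong\Pi_\lambda$.

Let $M$ be multiplication by $z$. It is a normal operator with associated representation $\pi$. Its commutant consists of the multiplication operators $M_\varphi$, $\varphi\in L^\infty(\mathbb D)$.

\begin{thm}\label{sharp}
Let $f$ be a bounded real Borel function on $(-\infty,0)$ with $\inf f>0$ that is not almost everywhere constant. Then
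\[
T_f=f(C)\,M\,f(C)^{-1}
\]
is an irreducible homogeneous operator with associated representation $\Pi_\lambda$. Moreover, $T_{f_1}\cong T_{f_2}$ if and only if $f_1/f_2$ is almost everywhere constant.
\end{thm}

\begin{proof}
The operator $F=f(C)$ commutes with $\pi$, so $\pi$ is associated with $T_f$. Let $Q$ be an orthogonal projection commuting with $T_f$. Then $F^{-1}QF$ is an idempotent commuting with $M$, so it equals $M_\chi$ for an indicator function $\chi$. From $Q=Q^*$ we see that $M_\chi$ commutes with $F^2$, and hence with $F$. It is therefore enough to show that the algebra
\[
\mathcal L=\{\varphi\in L^\infty(\mathbb D):M_\varphi F=FM_\varphi\}
\]
contains only constants.

This algebra is weak$^*$ closed, self-adjoint and invariant under M\"ob. Convolution over M\"ob shows that its continuous members are weak$^*$ dense in it. Suppose they separate the points of $\mathbb D$. Then countably many of them do, and so $\mathcal L=L^\infty(\mathbb D)$. This makes $F$ a multiplication operator commuting with $\pi$, hence a scalar, contrary to the hypothesis on $f$.

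So some two distinct points are not separated by the continuous members. By invariance, no two points at the same hyperbolic distance are separated. Any two points of $\mathbb D$ are joined by a finite chain of steps of that length. Hence $\mathcal L=\mathbb C$, and $T_f$ is irreducible.

If a unitary $U$ satisfies $UT_{f_1}=T_{f_2}U$, then $U$ commutes with $\pi$. So $f_2(C)^{-1}Uf_1(C)$ commutes with both $M$ and $\pi$, and is a scalar $c$. Since $U=c\,(f_2/f_1)(C)$ is unitary, $f_2/f_1$ is almost everywhere constant. The converse is clear.
\end{proof}

\section{Conclusion}

Recall that $\rho=\frac12(1-|\lambda|)$ for $-1<\lambda\leq1$. Consider the following operators, where $T_\lambda(S)$ and $T(\eta,W)$ are given by \eqref{TS} and \eqref{TW}.
\begin{enumerate}
\item[(i)] The bi-lateral $1$-shifts $T_\lambda(s)$, with $s$ real and $0<|s|<\rho$.
\item[(ii)] The bi-lateral $1$-shifts $B_x$, with $x>0$ and $x\neq1$.
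\item[(iii)] The bi-lateral $2$-shifts $T_\lambda\left(\begin{smallmatrix}s&\beta\\0&-s\end{smallmatrix}\right)$, with $\beta>0$, $s\in[0,\infty)\cup i(0,\infty)$ and $s^2<\rho^2$.
\item[(iv)] The unilateral block shifts $T(\eta,W)$ and $T(\eta,W)^*$. Here $\eta>0$, $W$ is an indecomposable Kreiss shift taken up to equivalence, and $(\eta,W)$ is not inflated.
\end{enumerate}

\begin{mainT}
$(a)$ The operators \textup{(i)--(iv)} are irreducible, homogeneous and mutually inequivalent.

$(b)$ Let $T$ be an irreducible homogeneous operator with associated representation $\pi$. The following are equivalent:
\begin{enumerate}
\item $\pi$ contains no $\Pi_\lambda$;
\item $\pi$ is a direct sum of irreducible representations;
\item $T$ is unitarily equivalent to one of the operators \textup{(i)--(iv)}.
\end{enumerate}

$(c)$ These conditions hold if $T$ is unilateral, or if at least one block of $T$ is finite dimensional. Thus an irreducible homogeneous bi-lateral block shift with a finite dimensional block is one of \textup{(i)--(iii)}. In particular, there is no irreducible homogeneous bi-lateral $n$-shift for any finite $n\geq3$.

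$(d)$ For every $\lambda$, the representation $\Pi_\lambda$ is associated with a continuum of mutually inequivalent irreducible homogeneous operators, none of which is in the list.
\end{mainT}

\begin{proof}
Part (a) follows from Proposition \ref{cont}, Theorems \ref{contclass}, \ref{bdd} and \ref{holirr}, and the facts about $B_x$ recalled in Section 6. Operators from different families, or of the two kinds in (iv), have inequivalent representations.

In (b), the implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1) and apply Corollary \ref{cases}. A multiple of a Continuous series representation leads to (i) or (iii), by Section 4. A sum of Discrete series representations of one kind leads to (iv), by Section 5 applied to $T$ or $T^*$. A sum in which both kinds occur leads to (ii), by Theorem \ref{mixed}.

For (c), recall that the blocks of $T$ are its weight spaces. In $\Pi_\lambda$, the weight space is infinite dimensional for every $k\in\frac\lambda2+\mathbb Z$. So $\pi$ cannot contain $\Pi_\lambda$ under either hypothesis.

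Part (d) follows from Theorem \ref{sharp} and (b).
\end{proof}

\appendix
\section{Computations and two estimates}

\subsection*{(I) The relations for $T=T(\eta,W)$}
Put $Y=\sqrt{\eta_j(\eta_j+1)}\,W$ on $V_j$, and $c_{j,i}=1/(\eta_j)_{2i-1}$. On $\mathbb C[z]\otimes V_j$, formula \eqref{TW} reads
\[
T=z-\sum_{i\geq1}c_{j,i}\,\partial^{i-1}\otimes Y^i .
\]
The relations with $L_-$ and $L_0$ are immediate, as is the diagonal part of $[L_+,T]=T^2$. For $i\geq1$ put $p=i-1$. We have
\[
(z^2\partial+\eta_{j+i}z)\partial^p-\partial^p(z^2\partial+\eta_jz)=2z\partial^p-p(\eta_j+p-1)\partial^{p-1}.
\]
The coefficient of $Y^i$ in $[L_+,T]$ is $-c_{j,i}$ times this operator. The coefficient of $Y^i$ in $T^2$ is
\[
-c_{j,i}\big(2z\partial^p+p\,\partial^{p-1}\big)+\sum_{a=1}^{p}c_{j,a}\,c_{j+a,i-a}\,\partial^{p-1}.
\]
Now $c_{j,a}c_{j+a,i-a}=(\eta_j+2a-1)c_{j,i}$, and $\sum_{a=1}^p(\eta_j+2a-1)=p(\eta_j+p)$. So the two coefficients agree.

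\subsection*{(II) The matrix entries}
Let $m=N-1-j$ and $i=\ell-j$. The $i$-th term of the sum in \eqref{TW} sends the unit monomial of degree $m$ in $H^{(\eta_j)}$ to a multiple of the unit monomial of degree $m-i+1$ in $H^{(\eta_\ell)}$. The multiple is
\begin{multline*}
\frac{\eta_\ell-1}{\sqrt{(\eta_j)_{2i}}}\cdot\frac{m!}{(m-i+1)!}\cdot\sqrt{\frac{(m-i+1)!\,(\eta_j)_m}{(\eta_\ell)_{m-i+1}\,m!}}\\
=(\eta_\ell-1)\sqrt{\frac{m(m-1)\cdots(m-i+2)}{(\eta_j+m)_{i+1}}}.
\end{multline*}
Here we used $(\eta_j)_{2i}(\eta_\ell)_{m-i+1}=(\eta_j)_{m+i+1}$. Since $\eta_j+m=\eta+N+j-1$, this is the scalar in \eqref{entry}.

\subsection*{(III) Proof of Lemma \ref{kreiss}}
(a) The matrix is affine in each $x_r$. So the maximum of its norm over $|x_r|\leq1$, $x_r$ real, is attained with all $x_r=\pm1$. In that case the matrix is $\Sigma_I$ multiplied on both sides by diagonal matrices of signs.

(b) Let $W$ be a Kreiss shift with constant $c$, and take $r=1-1/(2|I|)$. The compression of $(I-rW)^{-1}$ to $\bigoplus_{j\in I}V_j$ is similar to the identity plus $\Sigma_I$, through the diagonal matrix with entries $r^j$. The condition number of this diagonal matrix is at most $r^{-|I|}\leq2$. Hence $\|\Sigma_I\|\leq1+4c|I|$.

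Conversely, suppose that $\|\Sigma_I\|\leq c|I|$ for all $I$. Looking at single entries gives $\|W^i\|\leq c(i+1)$, so $W$ is bounded with spectral radius at most $1$. Given $r\in(0,1)$, divide the non-negative integers into consecutive intervals of length $L=\lceil(1-r)^{-1}\rceil$. Then $r^L\leq e^{-1}$. In the $(a,b)$ block of $\sum_{i\geq1}r^iW^i$, take out the factors $r$ that belong to the intervals strictly between the $b$-th and the $a$-th, and apply (a). For $a\geq b$, the block has norm at most $e^{-(a-b-1)}c\,(a-b+1)L$. Summing over the block diagonals gives $\|(I-rW)^{-1}\|=O(L)$, as required. \qed

\end{document}
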